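\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}
\title{James's Conjecture holds for blocks of $q$-Schur algebras of weight 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every weight 5 block of a $q$-Schur algebra, and hence of an Iwahori--Hecke algebra of type $A$, has trivial adjustment matrix in characteristic at least 7. This proves a conjecture of Speyer. James's Conjecture therefore holds in all weights up to 5, and this range is best possible, since it fails in weight 6.
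\end{abstract}
\maketitle

\section{Introduction}
Let $\F$ be a field of characteristic $p$, let $q\in\F^\times$, and let $e\ge2$ be minimal with $1+q+\dots+q^{e-1}=0$. The $q$-Schur algebra $\s_n$ has Weyl modules $W^\la$ and simple modules $L^\mu$ indexed by the partitions of $n$. The Iwahori--Hecke algebra $\h_n$ has Specht modules $S^\la$, and simple modules $D^\mu$ for $e$-regular $\mu$. We use the Dipper--James labelling, as in \cite{Low}. Thus $[W^\la:L^\mu]=0$ unless $\mu\trianglerighteq\la$, and $[S^\la:D^\mu]=[W^\la:L^\mu]$.

In characteristic zero these numbers are given by the canonical basis of the Fock space \cite{LLT,Ariki,VV}. The decomposition matrix in characteristic $p$ is the one in characteristic zero multiplied by a unitriangular \emph{adjustment matrix} $(\adj_{\la\mu})$ with non-negative entries. James's Conjecture \cite{James} predicts that the adjustment matrix of a block of weight $w<p$ is the identity.

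For $\h_n$ this was proved in weight 2 by Richards \cite{Richards} and in weights 3 and 4 by Fayers \cite{F3,F4}. For $\s_n$ it was proved in weight 2 by Schroll and Tan \cite{ST} and in weights 3 and 4 by Low \cite{Low}. In weight 5, Low \cite{Low5} treated the principal block of $\h_{5e}$ for $e\ne4$. Williamson \cite{W} showed that the conjecture is false in general. Recently Speyer \cite{Speyer} found a counterexample of weight 6, with $e=4$, $p=7$ and $n=24$, and conjectured that there is none in a weight 5 block of $\h_n$.

We prove Speyer's conjecture and its analogue for $\s_n$ (Theorem \ref{main}). So 6 is the least weight in which James's Conjecture fails. Our calculations are done by hand, but we quote Speyer's machine verification for finitely many blocks with $e\le4$ and $n\le23$.

Like Fayers and Low, we move a supposed counterexample through $[w:k]$-pairs. They move it towards the principal block, whereas we push it as far as possible towards the Rouquier blocks. A few configurations survive the combinatorial tests, and for these we compute the relevant entries of Gram matrices.

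Section \ref{sec:back} fixes notation and Section \ref{sec:adj} assembles the tools, including a runner removal theorem in positive characteristic. Section \ref{sec:red} classifies minimal counterexamples. Sections \ref{sec:sing}, \ref{sec:reg} and \ref{sec:last} rule them out.

\section{Background}\label{sec:back}
\subsection{Abacus displays}
Our abacus has runners $0,\dots,e-1$ and rows indexed by $\Z$. The position $(r,i)$ in row $r$ of runner $i$ has number $re+i$. We write
\[\la=\ab{0_{\la(0)},\dots,(e-1)_{\la(e-1)}\mid b_0,\dots,b_{e-1}}\]
if the beads of runner $i$ lie in the rows $b_i+\la(i)_s-s$, $s\ge1$. We call $b_i$ the \emph{level} and $\la(i)$ the \emph{component} of the runner. Empty components are omitted, $i_{(1)}$ is written $i$, and the levels are usually suppressed. The weight is $\sum|\la(i)|$.

Put $x_i=b_i+i/e$, and place $(r,i)$ at the point $r+i/e$ of the real line. Only the order of the positions matters, so we may slide the runners by varying the real numbers $x_i$. The display changes only when some $x_i-x_j$ passes through an integer. A gap between consecutive values of the $x_i$ is \emph{wide} if it exceeds 4.

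\subsection{$v$-decomposition numbers}
The operator $F_i$ on the Fock space moves a bead one position forward onto runner $i$, in all possible ways. A move has coefficient $v^N$, where $N$ is the number of later beads on the runner it leaves minus the number of later beads on the runner it enters. The canonical basis is $G(\mu)=\sum_\la d_{\la\mu}(v)\la$, with $d_{\la\mu}(v)\in v\N[v]$ for $\la\ne\mu$. The polynomial $d_{\la\mu}(v)$ is even if $\la$ and $\mu$ have the same relative $e$-sign \cite[\S2.4]{Low}.

We write $\epsilon_i,\varphi_i$ for the numbers of normal and conormal nodes on runner $i$, and $\tilde E_i,\tilde F_i$ for the crystal operators. The vector $F_i^{(r)}G(\mu)$ is a combination, with bar-invariant coefficients in $\N[v,v^{-1}]$, of vectors $G(\pi)$ with $\epsilon_i(\pi)\ge r$. Each such $G(\pi)$ occurs for some $\mu$ \cite{Kash,BK2}.

Inserting $e$ equal parts in a partition does not change its reduced signatures. The partitions without normal nodes are those of the form $\alpha^e:=(\alpha_1^e,\alpha_2^e,\dots)$, and the regular partitions form the crystal component of $\varnothing$.

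\subsection{$[w:k]$-pairs}
Let $A$ and $B$ be runners. When $x_A-x_B$ passes through an integer $k\ge1$, they change places, and the two blocks form a $[w:k]$-pair. We call this crossing \emph{outward} if $x_A-x_B$ increases and \emph{inward} otherwise. A partition is \emph{exceptional} if it has both normal and conormal nodes for this pair of runners. If it is not exceptional, then moving all its normal or conormal nodes gives a partition in the other block, and we say that it \emph{crosses}. This is the action of the Weyl group on the crystal, so the result of a sequence of crossings depends only on the final block.

The signature rule shows that $\la$ is exceptional if and only if, for some $r$,
\begin{equation}\label{exc}
\la(B)_r>\la(A)_r+k\ \text{ (outward)},\qquad \la(A)'_r>\la(B)'_r+k\ \text{ (inward)}.
\end{equation}
The pair $(\la(B)\mid\la(A))$ is unchanged by a crossing if $\la(B)_1+l(\la(A))\le k$. In weight at most 5 this covers all $k\ge5$, so the size of a wide gap is immaterial. If both components have at most one part, then an inward crossing acts by
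\begin{equation}\label{rows}
(r\mid s)\longmapsto\begin{cases}(r\mid s)&\text{if } r<k,\\ (k-1\mid s,\,r-k+1)&\text{if } k\le r<k+s,\\ (k+s\mid r-k)&\text{if } r\ge k+s.\end{cases}
\end{equation}
If runners $i-1$ and $i$ have equal levels, then $\epsilon_i(\la)=\varphi_i(\la)$. This number is zero exactly when $\la(i)\subseteq\la(i-1)$, and it exceeds 1 only if $\la(i)\supseteq(2^2)$.

To \emph{lower} a runner is to slide it to the left past runner $0$. It then becomes the last runner, and its level drops by one. Unless we say otherwise, we lower the leftmost runner of largest level.

\subsection{The Mullineux map}
The Mullineux involution $\la\mapsto\la^\diamond$ on regular partitions conjugates the core. It thus reverses the runners and replaces the $x_i$ by their negatives, up to a translation. It commutes with the crystal operators, and hence with crossings \cite{Brundan}. By Mullineux's algorithm, if the $e$-rim of $\la$ has $c$ nodes, then
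\begin{equation}\label{rim}
c\le l(\la)+l(\la^\diamond)\le c+1 .
\end{equation}
In weight $w$, the conjugate of $\la^\diamond$ is the unique $\sigma$ with $d_{\sigma\la}(v)=v^w$ \cite{LLT}.

\section{Adjustment matrices}\label{sec:adj}
\subsection{James's Conjecture}
From now on $p\ge7$. We use the following known cases.

\begin{thrm}\label{known}
The adjustment matrix is the identity for
\begin{enumerate}
\item every block of $\s_n$ of weight at most $4$ \cite{ST,Low};
\item the principal block of $\h_{5e}$, if $e\ne4$ \cite{Low5};
\item $\h_n$, if $e=2$ and $n\le11$, or $e=3$ and $n\le17$, or $e=4$ and $n\le23$ \cite[\S3]{Speyer}.
\end{enumerate}
\end{thrm}

\begin{thrm}[James's Conjecture in weight 5]\label{main}
Suppose that $\operatorname{char}(\F)\ge7$. If $\la$ and $\mu$ lie in a block of $\s_n$ of weight $5$, then $\adj_{\la\mu}=\delta_{\la\mu}$.
\end{thrm}

The adjustment matrix of $\h_n$ is a submatrix of that of $\s_n$, so the theorem includes the Hecke algebras and the symmetric groups.

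Call $(\la,\mu)$ a \emph{bad pair} if $\la\ne\mu$ have weight 5 and $\adj_{\la\mu}\ne0$. For each node of content $c$ in a component $\la(i)$, record the position $(b_i+c,i)$, and sort the resulting list. The \emph{product order} $\le_P$ compares these lists term by term.

\begin{prop}\label{tools}
Let $(\la,\mu)$ be a bad pair, and put $x=\min x_i$.
\begin{enumerate}
\item We have $\la<_P\mu$.
\item If $\mu$ has a space at or before $x-1$, then $\la$ has a space strictly before $x-1$. If the last bead of $\mu$ has positive weight, then $\mu_1>\la_1$.
\item If $\la$ crosses, then so does $\mu$, and the new pair is bad.
\item The partition $\mu$ is non-exceptional for all pairs of adjacent runners, except possibly for runners $i-1,i$ of equal level with $\la(i)\supseteq(2^2)$.
\item If $\la$ and $\mu$ are regular, then $(\la^\diamond,\mu^\diamond)$ is bad.
\end{enumerate}
\end{prop}
\begin{proof}
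For (1) and (3) see \cite[\S\S2.3, 3.4]{Low}, and for (5) see \cite[Lemma 4.2]{F3}. If (2) failed, column or row removal \cite[\S3.2]{Low} would give a counterexample of smaller weight. By \cite[\S3.3]{Low}, if $\epsilon_i(\mu),\varphi_i(\mu)>0$ then $\epsilon_i(\la),\varphi_i(\la)\ge2$. As $\epsilon_i(\la)\varphi_i(\la)$ is at most the weight, both numbers equal 2. This gives (4).
\end{proof}

Let $P(\nu)$ be the projective indecomposable module labelled by $\nu$. We also write $F_i$ for $i$-induction, so that $P(\tilde F_i\nu)$ is a summand of $F_iP(\nu)$.

\begin{lem}\label{proj}
Let $M$ be a product of divided powers $F_i^{(r)}$, let $\nu$ have weight at most $4$, and suppose that $P(\mu)$ is a summand of $MP(\nu)$. For $\la\ne\mu$, let $m_0$ and $m_p$ be the multiplicities of $P(\la)$ in $MP(\nu)$ in characteristics $0$ and $p$. Then $\adj_{\la\mu}\le m_0-m_p$. If the coefficient of $\la$ in $MG(\nu)$ lies in $c+v\N[v]$, then $m_0\le c$.
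\end{lem}
\begin{proof}
The character of $MP(\nu)$ is the same in both characteristics, so $m_0\ge m_p+\adj_{\la\mu}$. The coefficient of $G(\la)$ in $MG(\nu)$ is bar-invariant, and is bounded term by term by the coefficient of $\la$.
\end{proof}

\begin{lem}\label{linear}
If $\sigma$ and $\nu$ cross to $\tilde\sigma$ and $\tilde\nu$, then $d_{\sigma\nu}+d_{\nu\sigma}$ and $d_{\tilde\sigma\tilde\nu}+d_{\tilde\nu\tilde\sigma}$ have the same coefficient of $v$.
\end{lem}
\begin{proof}
Make the partitions orthonormal. The first coefficient is then that of $v$ in $(G(\sigma),G(\nu))$. Take the crossing to be outward, and decompose the Fock space under the corresponding $U_v(\mathfrak{sl}_2)$. The isotypic components are orthogonal and compatible with the crystal lattice. By \cite[\S5]{Kash}, $G(\sigma)=u_\sigma+u'$ and $G(\tilde\sigma)=F_i^{(k)}u_\sigma+u''$. Here $u_\sigma$ is a highest weight vector of weight $k$, while $u'$ and $u''$ lie in the other isotypic components and in $v$ times the lattice. Since $F_i^{(k)}$ is an isometry on highest weight vectors of weight $k$, the two inner products agree modulo $v^2$.
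\end{proof}

\subsection{Runner removal in positive characteristic}
For any $e\ge2$, let $R^\Lambda_e$ be the level one cyclotomic KLR algebra of type $A^{(1)}_{e-1}$ over $\F$. It is cellular, with Specht modules as cell modules \cite{EM}. It is isomorphic to $\h_n$ when $e$ comes from $q$ \cite{BK1,Rou}. Display the partitions of $n$ with $r\ge n$ beads, and let $\la^+$ be obtained from $\la$ by adding an empty runner.

In characteristic zero the next theorem is due to James and Mathas \cite{JM}; see also \cite{CM}. In positive characteristic it is closely related to the work of Elias and Losev \cite{EL} and to subdivision of KLRW algebras \cite{MT,Qin}. We give a direct proof, which combines Maksimau's isomorphism \cite{Mak} with ideas from quiver Schur algebras \cite{SW}.

\begin{thrm}\label{RR}
The decomposition number $[S^{\la^+}:D^{\mu^+}]$ of $R^\Lambda_{e+1}$ equals $[S^\la:D^\mu]$ if $\mu$ is $e$-regular. It equals $[W^\la:L^\mu]$ for all $\mu$ if $e$ comes from $q$.
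\end{thrm}
\begin{proof}
Let $R$ and $R^+$ be the non-cyclotomic KLR algebras for $e$ and $e+1$. Put the new runner $0'$ just before runner $0$, and let $\kappa=\varnothing^+$, a core. Given a projective $R^+$-module $P$, apply the corresponding functor to $P(\kappa)$ and factor out the cell ideal of the partitions with more than $r$ parts. Call the result $P_\kappa$.

Every map $P'_\kappa\to P_\kappa$ comes from a map $P'\to P$. Indeed, $P(\kappa)$ is built by divided powers $F_i^{(c)}$ such that $F_i^{(c+1)}$ would give zero, and at each stage its endomorphism ring is $\F$. By the Mackey theorem, the additional maps factor through $F_i^{c+1}$.

For $d\in\N^e$, let $P^d$ correspond to $F_0^{(d_0)}F_1^{(d_1)}\cdots F_{e-1}^{(d_{e-1})}F_{0'}^{(d_0)}$. On the partitions $\la^+$ this operator adds to $\la$ all vertical strips of content $d$. For a composition $\nu$ of $n$, let $P^\nu$ be the sum of the products $P^{d^1}\circ P^{d^2}\circ\cdots$ with $|d^j|=\nu_j$. Then $S^{\la^+}$ occurs in $P^\nu_\kappa$ with multiplicity the Kostka number $K_{\la'\nu}$.

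Call a word \emph{unordered} if some initial segment has more letters $0$ than $0'$. Such words give $P_\kappa=0$. Let $f$ be the sum of the idempotents of the words in which each $0'$ is immediately followed by $0$. By \cite{Mak}, $fR^+f$ modulo the unordered words is isomorphic to $R$. Factoring out the unordered words and applying $f$ therefore defines a functor $\Phi$ to $R$-modules. The shuffle basis shows that $\Phi$ commutes with induction products.

The module $P^d$ is a polynomial representation of $R^+$. We claim that $\Phi(P^d)$ is the polynomial representation $\Pol_d$ of $R$ obtained by identifying the two variables of each pair $0',0$. The difference of these variables does come from an unordered word. Conversely, consider the polynomials that vanish whenever the variables of the letters $0$ are equated bijectively with variables of earlier letters $0'$. They form a submodule containing all unordered word spaces, and the claim follows.

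Hence $\Hom(P^{(1^n)}_\kappa,P^\nu_\kappa)$ is a quotient of $\bigoplus\Pol_{d^1}\circ\Pol_{d^2}\circ\cdots$. It satisfies the cyclotomic relations, as the case $n=1$ shows. For $\nu=(1^n)$ it has dimension $n!$, so $\End(P_\kappa^{(1^n)})\cong R^\Lambda_e$. The projective modules attached to words thus decompose in the same way on both sides. They have the same characters, and the unitriangularity given by ladder words proves the first assertion.

Now suppose that $e$ comes from $q$. The isomorphism of \cite[\S3.2]{Rou} identifies the modules $\Pol_d$ with completions of the module for the affine Hecke algebra (degenerate if $q=1$) induced from the sign representation. So $\Hom(P^{(1^n)}_\kappa,P^\nu_\kappa)$ is a quotient of $M^\nu=\h_n\otimes_{\h_\nu}\mathrm{sgn}$, and equals it by dimension. We obtain a homomorphism
\[\theta\colon\End\Bigl(\bigoplus_\nu P^\nu_\kappa\Bigr)\longrightarrow\End_{\h_n}\Bigl(\bigoplus_\nu M^\nu\Bigr)\]
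between algebras of equal dimension. The target is Morita equivalent to $\s_n$, and is generated by the maps that join two adjacent parts of $\nu$ or split one part. These are induced by maps between $\Pol_d\circ\Pol_{d'}$ and $\Pol_{d+d'}$. By Frobenius reciprocity for induction and for coinduction, the maps in each direction form a free module of rank one over the partially symmetric polynomials. A generator is the map whose extreme Mackey component is the identity. The same maps exist between $P^d\circ P^{d'}$ and $P^{d+d'}$, and $\Phi$ takes them to these generators. So $\theta$ is surjective, and hence bijective. Thus $P^\nu_\kappa$ and $M^\nu$ decompose in the same way, and unitriangularity of the Kostka matrix gives the second assertion.
\end{proof}

We use $[S^{\la^+}:D^{\mu^+}]$ to define decomposition and adjustment matrices for every $e\ge2$. They are unchanged by adding empty runners. So Theorem \ref{known}(1), Proposition \ref{tools} and Lemma \ref{proj} hold for all $e$.

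Let $\la[s,t]$ be obtained from $\la$ by adding $s$ runners of very small level and $t$ of very large level, with empty components and separated by wide gaps. We call these the \emph{empty} and \emph{full} runners. The polynomials $d_{\la\mu}(v)$ are unchanged by this operation \cite{JM,Ffull}. Hence $\la[s,t]^\diamond=\la^\diamond[t,s]$ for regular $\la$. Adding an empty runner, and then combining Theorem \ref{RR} with the Mullineux map, gives
\begin{equation}\label{pad}
\adj_{\la[s,t],\,\mu[s,t]}=\adj_{\la\mu}.
\end{equation}

\subsection{Rouquier blocks}
If all gaps are wide, then a block of weight $w\le5$ is a Rouquier block. Number its runners by increasing $x_i$. Its adjustment matrix is the identity, and
\begin{equation}\label{rock}
G(\ab{a_w})=\sum_{c=0}^w v^c\ab{(a-1)_{1^c},a_{w-c}}\qquad(0<a<e)
\end{equation}
by \cite{JLM}. A partition $\mu$ is regular when $\mu(0)=\varnothing$, and then $\mu^\diamond(i)=\mu(e-i)$ for $0<i<e$ \cite{Paget}. The partition $\alpha^e$ crosses to $\ab{0_\alpha}$, since inserting $e$ equal parts commutes with crossings.

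For a partition $\mu$ on an abacus with added empty and full runners, let $\mu^\circ$ be the partition displayed on the $m$ original runners.

\begin{lem}\label{swapends}
Suppose that $s,t\ge1$ and that $\mu$ and $\mu^\diamond$ have no weight on the empty runners. Then $\mu$ has weight on the full runners if and only if $(\mu^\diamond)^\circ$ is $m$-singular. If $\mu^\circ=\alpha^m$, then the only other component of $\mu$ is some $\beta$ on the first full runner, and $\mu^\diamond$ has the same form with $\alpha$ and $\beta$ interchanged.
\end{lem}
\begin{proof}
The second assertion follows by crossing to a Rouquier block. The added runners can be slid to any place in the cyclic order. So every crystal operator on $\mu^\circ$ is realised on $\mu$, and leaves the other components alone. These operators reduce the first assertion to the second.
\end{proof}

\subsection{Raising the weight by one}
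For $0<a<e$ put
\[X=X_a=F_a(F_{a-1}\cdots F_1)(F_{a+1}\cdots F_{e-1})F_0 .\]
This operator keeps the core and raises the weight by one. A term $\la$ of $X\sigma$ is a \emph{step} from $\sigma$ to $\la$, and the exponent of $v$ is its \emph{degree}. Let $r_i$ be the row in which a bead enters runner $i$, and put $r_e=r_0-1$. Runner $i$ gains a bead in row $r_i$ and loses one in row $r_{i+1}$. It gains first if $i<a$, and loses first if $i\ge a$. The steps to $\la$ are therefore given by the sequences $r_0,\dots,r_e=r_0-1$ such that one of the following holds on each runner $i$.
\begin{itemize}
\item $r_i=r_{i+1}$, and in this row $\la$ has a space if $i<a$ and a bead if $i\ge a$. This contributes $0$ to the degree.
\item $r_i\ne r_{i+1}$, and $\la$ has a bead in row $r_i$ and a space in row $r_{i+1}$. These are interchanged in $\sigma$. Let $c$ be the number of beads between them, plus 1 if $i<a$. The contribution is $c$ if $r_i>r_{i+1}$, and $-c$ otherwise.
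\end{itemize}

\subsection{Gram matrices}\label{sec:gram}
Let $e\ge3$ be prime to $p$. We use the graded deformation of $R_e^\Lambda$ over $\Z_p[h]$, with $\deg h=2$, and its seminormal forms \cite{EM}. Let $\nu$ be a core, or the partition $\rho_3$ of weight 3 defined in Section \ref{sec:reg}. Choose a self-adjoint idempotent for $P(\nu)$. Each $\Hom(P(\nu),S^\tau)$ has rank at most one \cite{F3}.

For a word $M$ in the $F_i$, put $V=\Hom(MP(\nu),S^\la)$. The rank of the bilinear form on $V$ modulo $(p,h)$ is the multiplicity $m_p$ of Lemma \ref{proj}. A \emph{tableau} $T$ is a sequence of moves contributing to the coefficient of $\la$ in $MG(\nu)$, and $\deg T$ is the exponent that it contributes.

Over the fraction field, $V$ is an orthogonal sum of lines indexed by the tableaux. The generator $y_k$ acts on the line of $T$ as $h$ times the row of the $k$th move, up to a constant depending only on the runner. For homogeneous $u\in V$, let $n_T(u)$ be the norm of its component on this line, evaluated at $h=1$. We use three facts.
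\begin{enumerate}
\item[(G1)] $V$ has a homogeneous basis $\{v_T\}$, where $v_T$ has degree $\deg T$ and is supported on $T$ and on less dominant tableaux. Up to a unit, $n_T(v_T)$ is the product of the row differences $(r'-r)^{\pm1}$ over the beads counted in the definition of $F_i$.
\item[(G2)] If $f$ is a homogeneous polynomial in the $y_k$, then
\[\langle fu,u\rangle=h^{\deg u+\frac12\deg f}\sum_Tf(T)n_T(u).\]
In particular the sum is zero when the exponent is negative.
\item[(G3)] The generator $\psi_k$ interchanging two distinct letters multiplies $n_T$ by $\pm(r-r')$ if they are neighbours, and by $1$ otherwise. Here $r$ and $r'$ are the rows of the two moves on their common runner, and the sign is independent of $T$.
\end{enumerate}
In all our applications the differences in (G1) are at most 5, except on added full runners, where they cancel in pairs. So $n_T(v_T)$ is a unit of $\Z_p$. (For $\nu=\rho_3$ there is also the norm of a generator of $\Hom(P(\nu),S^\tau)$. It is a unit, because this space is an orthogonal summand of a word space to which the same remark applies.)

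\begin{lem}\label{swap}
Suppose that two consecutive occurrences of a letter $i$ can be made adjacent by interchanges as in \textup{(G3)}, and that each interchange of neighbours lowers $\deg T$ by one. Suppose also that in $T$ the first of the two moves is in the later row. For a tableau $S$, let $g(S)$ be the product of the factors in \textup{(G3)}, and let $S'$ be $S$ with the two moves exchanged. Then there is a vector $u$ of degree $\deg T$, with leading component $T$, such that
\[g(S)\,n_{S'}(u)=-g(S')\,n_S(u)\]
whenever $S$ and $S'$ are both tableaux. The same holds for linear combinations of such vectors.
\end{lem}
\begin{proof}
In the rearranged word let the two letters occupy places $k$ and $k+1$. Apply $\psi_k$ to the basis vector of $T'$. Since $\psi_k^2=0$ and $\psi_k$ commutes with polynomials symmetric in $y_k,y_{k+1}$, any vector in the image of $\psi_k$ has $n_S+n_{S'}=0$. Now undo the interchanges, using (G3).
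\end{proof}

Finally, recall from \cite[\S3.2]{KL} that if $\la=\tilde F_i^r\nu$, then the restriction of $D^\la$ contains $D^\nu\boxtimes L(i^r)$. As a module for its $r$ polynomial generators, $L(i^r)$ is the coinvariant algebra of $\mathfrak S_r$.

\section{Minimal counterexamples}\label{sec:red}
Call a partition $\la$ of weight 5 on $m\ge1$ runners \emph{bad} if there is a bad pair $(\la[s,t],\mu)$ for some $s,t\ge1$. By \eqref{pad}, it suffices to show that no partition is bad.

\begin{lem}
If $\la$ is bad, then $\la$ is $m$-regular, $\la^\diamond$ is bad, and every partition to which $\la$ crosses is bad.
\end{lem}
\begin{proof}
By Proposition \ref{tools}(1), $\mu$ has no weight on the empty runners. By \eqref{pad} we may therefore take $s=0$, and increase $t$ so that $e=m+t$ is prime to $p$. If $\la$ is singular, then so is $\la[0,t]$. Steinberg's tensor product theorem \cite[\S3.2]{Donkin} then expresses its simple module as a simple module of weight at most 4 tensored with the Frobenius twist of a simple polynomial module of degree at most $5<p$. Both have the same characters as in characteristic zero, a contradiction. The other assertions follow from Proposition \ref{tools}(3),(5).
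\end{proof}

Suppose that bad partitions exist, and take $m$ minimal. The wide gaps divide the runners into \emph{clusters}. Choose a bad $\la$ with as many clusters as possible. Subject to this, maximise the sum of $\lfloor|x_i-x_j|\rfloor$ over pairs of runners in the same cluster; this sum is bounded.

A \emph{descent} is a runner $A$ followed, in the cyclic order of its cluster, by a runner $B$ with $x_B<x_A$. Its \emph{size} is $k=\lceil x_A-x_B\rceil$. Every cluster with more than one runner has a descent. By maximality, $\la$ is exceptional for the outward crossing at each descent, so $|\la(B)|\ge k+1$ by \eqref{exc}. Hence there is at most one descent, of size at most 4, or there are two, of sizes $1,1$ or $1,2$.

The cluster with the smallest $x_i$ is not a single runner. If it were, its component would be empty by regularity, and deleting it would contradict the minimality of $m$. Applying this to $\la^\diamond$ shows that the cluster with the largest $x_i$ is not a single runner either.

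Number the runners so that runner $0$ has the smallest $x_i$ and has level $0$. The possible types are as follows. In types III--V$'$, $u$ denotes the first runner of the last group.
\begin{center}
\begin{tabular}{lll}
Type&Levels&$\la$\\ \hline
I&$(0^m)$&$\la(0)_r>\la(m-1)_r+1$ for some $r$\\
II$_k$, $k=2,3,4$&weakly increasing from $0$ to $k-1$&$\la(0)_1>\la(m-1)_1+k$\\
III&$(0^a,1^b,0^c)$&$\ab{0_2,u_2}$ with one more node\\
IV&$(0^a,1^b,0^c,1^d)$&$\ab{0_3,u_2}$\\
V&$(0^a,1^b,2^c,1^d)$, $b\ge0$&$\ab{0_3,u_2}$\\
V$'$&$(0^a,1^b,2^c,0^d)$, $b\ge0$&$\ab{0_2,u_3}$
\end{tabular}
\end{center}
There is also type VI, in which the two extreme clusters have one descent each and all other clusters are single runners. The partition $\la^\diamond$ has the same extremal properties and the same type as $\la$, except that V and V$'$ are interchanged. Since $\la$ is regular, $\la(0)$ has only one part, except that $\ab{0_{2^2},j}$ is possible in type I for $m\ge3$. In all other cases a second part produces $m$ consecutive beads after a space.

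Fix a bad pair $(\la[s,t],\mu)$. Both $\mu$ and $\mu^\diamond$ have no weight on the empty runners. By Lemma \ref{swapends} and \eqref{pad}, and after applying $\diamond$ if necessary, we are in one of two cases. Either $\mu^\circ$ is $m$-singular, or $(\la,\mu^\circ)$ is a bad pair of $m$-regular partitions.

\section{Proof of James's Conjecture: the singular case}\label{sec:sing}
\begin{prop}\label{singular}
The partition $\mu^\circ$ is not $m$-singular.
\end{prop}

Suppose that it is. Then $\mu^\circ$ has a space at or before $(-1,0)$. Deleting the empty runners and applying Proposition \ref{tools}(2) shows that $\la$ has a space before $(-1,0)$. Table \ref{tab:sing} in the appendix lists all such $\la$.

\subsection{Reduction to one family}
By \eqref{rows}, lowering the runners of level 1 takes the partitions in lines 4 and 5 of the table to $\ab{0,j_{1^2},a_2}$ and $\ab{0,a_{2,1},a+c}$. So in each line we can reach the levels $(0^m)$. There $\mu^\circ$ has no normal nodes by Proposition \ref{tools}(4), so $\mu^\circ=\alpha^m$. The first space of $\la$ is not before $(-2,0)$, and column removal shows that it precedes the first space of $\mu^\circ$. Hence $\alpha=(t)$ for some $1\le t\le5$. (We no longer need a name for the number of full runners.)

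Suppose that $t=5$. Then $(\la,(5^m))$ is a bad pair, so $\la_1<5$. This leaves only line 3 with $m=3$. Add one empty runner and slide it inward until the levels are $(0,1^3)$. The partition $\la$ crosses, because its components have at most two parts. We obtain a bad pair of regular partitions with $e=4$ and $n=23$, contrary to Theorem \ref{known}(3).

So $t<5$. By Lemma \ref{swapends}, $(\mu^\diamond)^\circ$ is also singular, so in its original block $\la^\diamond$ also has a space before $(-1,0)$. This means that $l(\la^\diamond)>m$ in type I, and $l(\la^\diamond)>m+a$ in lines 4 and 5. By \eqref{rim}, this fails in lines 1--5. Thus
\[\la=\ab{0_3,j_{1^2}}=(2m+1,j+2,2^{m-1},1^{m-j-1}),\]
and $\la^\diamond$ has the same form. Applying the previous argument to $\mu^\diamond$ shows that $\mu$ has the component $(5-t)$ on the first full runner. By symmetry we may assume that $t\ge3$. The list defining the product order is $j-m,0,j,m,2m$ for $\la$, and begins $0,1,\dots,t-1$ for $\mu$. Hence $j\le2$, and $m\le3$ if $t=4$.

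\subsection{The family $\ab{0_3,j_{1^2}}$}
Place the empty runners first and the full runners last, making the total number prime to $p$. Keep the names $0,\dots,m-1$ for the original runners, and call the first full runner $m$. Let $X^-$ and $X^+$ be the operators $X$ ending in $F_0$ and $F_m$ respectively. Apart from terms with weight on the added runners, $X^-$ adds a vertical strip and $X^+$ a horizontal strip, with one node of each residue modulo $m$.

Let $\kappa$ be the core and $M=(X^+)^{5-t}(X^-)^t$. The lexicographically largest term of $M\kappa$ is $\mu$, so $P(\mu)$ is a summand of $MP(\kappa)$.

If $t=4$ and $m=3$, then for the same reason $P(\mu)$ is a summand of $X^+P((4^3))$. The only step to $\la$ from a partition with first part at most 4 has $r_0=2$ and $r_1=r_2=r_3=1$. It has degree 1, so Lemma \ref{proj} gives a contradiction.

Let $t=3$. After two steps the shape is $(2^m)$, $(2,1^{2m-2})$ or $(1^{2m})$. The shapes after three steps from which $\la$ can be reached are $(3^2,2^{m-2},1^{m-2})$ and, if $j=1$, also $(2^{m+1},1^{m-2})$. Each is reached in exactly one way. For $j=2$ there is a single tableau, of degree 1, and Lemma \ref{proj} applies. For $j=1$ there are four tableaux. One has degree 2 and has first part $m+3$ after four steps. The others are as follows.
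\begin{center}
\begin{tabular}{ccccc}
&shape after step 4&$(r_0,r_1,r_2)$ in step 4&$(r_0,r_1,r_2)$ in step 5&degree\\ \hline
$T$&$\ab{1_{2^2}}$&$(*,1,-2)$&$(2,-1,1)$&0\\
$T'$&$\ab{0_2,1_{1^2}}$&$(*,-1,-2)$&$(2,1,1)$&2\\
$T''$&$\ab{0,1_{2,1}}$&$(1,1,0)$&$(2,0,1)$&2
\end{tabular}
\end{center}
Here $*$ is $1$ if $m\ge3$ and $-1$ if $m=2$. Thus $m_0\le1$. The vector $v_T$ is supported on $T,T',T''$. Write $n,n',n''$ for the norms of its components, so that $n$ is a unit.

The tableaux $T$ and $T'$ differ by exchanging the last two moves onto runner 1. Apply Lemma \ref{swap}, moving the first of these past the letter 2 and the second past the letter 0. We have $g(T)=3\cdot3$ and $g(T')=1\cdot1$, so $n'=-n/9$.

Next interchange the letters 0 and 1 in step 5. This exhibits $v_T$ as the image of a vector of degree $-1$, so (G2) and (G3) give
\[n/3+n'+n''/2=0.\]
Hence $n''=-4n/9$, and $\langle v_T,v_T\rangle=4n/9$ is a unit. So $m_p\ge1$, contrary to Lemma \ref{proj}.

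Finally let $t=4$ and $m=2$, so that $\la=(5,3,2)$. There are two tableaux, through $(4,3,1)=\ab{1_{2^2}}$ and $(3,3,2)=\ab{0_2,1_{1^2}}$, of degrees 0 and 2. The last relation becomes $n/3+n'=0$. The norm is the unit $2n/3$, and again $m_p\ge1\ge m_0$. This proves Proposition \ref{singular}.

\section{Proof of James's Conjecture: the regular case}\label{sec:reg}
We may now assume that $(\la,\mu)$ is a bad pair of regular partitions on $m$ runners.

\subsection{Type VI}
Lower runners within each extreme cluster until its levels are equal. This is needed only for a descent of size 2, where it turns $\ab{0_3}$ into some $\ab{0,i_2}$. Let the top cluster $J$ have $b$ runners, and let $\la^J,\mu^J$ be the partitions displayed on it. By Proposition \ref{tools}(4), $\mu^J=\alpha^b$ for some $\alpha$. By Proposition \ref{tools}(2),(4), $\mu$ has no weight on the bottom cluster.

Slide $J$ to the end of the abacus. Put $X=X_{m-b}$, and let $X^{(k)}$ be obtained by replacing each $F_i$ by $F_i^{(k)}$. Each term of $X^{(k)}$ adds to the partition on $J$ a vertical strip whose size is a multiple of $b$. Let $\nu$ be $\mu$ with its components on $J$ deleted. Then $\mu$ is the lexicographically largest term of $\cdots X^{(\alpha'_2)}X^{(\alpha'_1)}G(\nu)$, so $\la$ must occur in this vector. Hence $\la^J_1$ is at most the weight of $\la^J$, which is 2 or 3.

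On the other hand, the descent in $J$ gives $\la_1^J\ge b+1$. So $b=2$, and $\la^J$ has weight 3 and first part 3. As it is exceptional, $\la^J=(3,1^3)$. Then $\alpha_1\ge4$ by Proposition \ref{tools}(2), and $\la$ has weight 2 on the bottom cluster.

If there is a runner between the clusters, then $X^{(k)}$ does not alter the bottom cluster, and $\nu$ has weight at most 1. So $\la$ does not occur. Otherwise $\nu$ is the core $\kappa$, and $\alpha$ is $(5)$ or $(4,1)$. Formula \eqref{X2} below also holds in this block, and shows that $X^{(2)}P(\kappa)$ is a summand of $X^2P(\kappa)$. So $P(\mu)$ is a summand of $X^5P(\kappa)$. The three steps on $J$ must pass through $(1^2)$ and $(2,1^2)$, and have total degree 1. The other two have non-negative total degree by \eqref{X2}. Lemma \ref{proj} rules out type VI.

\subsection{Lowering the runners}
Suppose that repeated lowering takes $\la$ to the levels $(0^m)$, and that no component other than $\la(0)$ then contains $(2^2)$. By Proposition \ref{tools}(4), $\mu$ then has no normal nodes, which is impossible for a non-empty regular partition.

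By \eqref{exc} and \eqref{rows} this disposes of types I, III and IV, since each moving runner has at most one part until it crosses runner 0. In type II$_2$ the only obstruction is a component $(1^2)$ on a moving runner that meets an empty component. Such a component is either present from the start or created by $(1\mid1)\mapsto(\varnothing\mid1^2)$. No $(2^2)$ arises, because the first runner to be lowered ends with $(2,1)$ or with a single part of size at least 2.

Let $B(a,b)$ denote the levels $(0^a,1^b)$, where $a$ is the number of runners of level 0 and now $b=m-a$. We may discard type V$'$ by symmetry. Write the levels in type II$_3$ as $(0^a,1^{y-a},2^{m-y})$, and in type II$_4$ as $(0^a,1^{x-a},2^{y-x},3^{m-y})$. By \eqref{rows}, the remaining $\la$ can be lowered to $B(a,b)$, where they become
\begin{equation}\label{list}
\begin{array}{ll}
\text{II}_2:&\ab{0_3,j_{1^2}}\ \ (2\le a\le j<m-1),\qquad \ab{0_3,i,j}\ \ (2\le i<a\le j<m-1);\\
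\text{II}_3:&\ab{0_2,y_3},\qquad\ab{0_2,y_2,l},\qquad \ab{0,y_2,l_{1^2}}\ \ (y<l<m-1);\\
\text{II}_4:&\ab{0,x,y_{2,1}}\ \ (x<y),\qquad\ab{0,y_{2^2}}\ \ (x=y);\\
\text{V}:&\ab{0_2,y_2,l}\ \ (a\le y<l).
\end{array}
\end{equation}
In type II$_4$ the Mullineux map interchanges the cases $a<x=y$ and $a=x<y$, so we discard the former.

Let $\rho_w$ be the partition in $B(a,b)$ that has no weight on the first $a$ runners and displays $(w^b)$ on the last $b$. Its non-empty components have one part each, and the sizes of its last $b$ components decrease weakly and differ by at most one. It crosses to $\ab{a_w}$ in the Rouquier block.

\begin{lem}
In $B(a,b)$ we have $\mu=\rho_5$. Moreover $y=a$ in type \textup{II}$_3$, and $x=a$ in type \textup{II}$_4$.
\end{lem}
\begin{proof}
Proposition \ref{tools}(2) gives $\mu(0)=\varnothing$. By Proposition \ref{tools}(4) and \eqref{exc}, the first $a$ components of $\mu$ are then empty, and the others have at most one part and decrease weakly. So $l(\mu)=b$. We must show that $\mu(a)_1\le\mu(m-1)_1+1$.

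In type V, and when $y>a$, the partition $\la$ allows runner $a$ to be lowered. The components of $\mu$ do not change. The inequality then follows from Proposition \ref{tools}(4), applied to the last two runners. In the other cases, the first paragraph applies also to $(\la^\diamond,\mu^\diamond)$ in $B(b,a)$, and gives $l(\mu^\diamond)=a$. By \eqref{rim} the $m$-rim of $\mu$ has at most $m$ nodes, which forces the inequality.

Suppose that $y>a$ in type II$_3$, or that $a<x<y$ in type II$_4$. What we have proved, applied to both pairs, shows that $\mu$ crosses to $\ab{a_5}$ and $\mu^\diamond$ to $\ab{(m-y)_5}$ in the Rouquier block. This gives $y=a$, a contradiction.
\end{proof}

The core $\kappa$ of $B(a,b)$ has size $ab$. By Theorem \ref{known}(3) we may therefore assume that
\begin{equation}\label{big}
m\ge5\quad\text{or}\quad a=b=2 .
\end{equation}

\subsection{The columns $G(\rho_w)$}
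In this subsection $a,b\ge1$ are arbitrary and $X=X_a$. Applying the crystal operators in the order given by $X$ takes $\rho_w$ to $\rho_{w+1}$. So $P(\rho_{w+1})$ is a summand of $XP(\rho_w)$, and $G(\rho_{w+1})$ is bounded term by term by $XG(\rho_w)$. A step from $\rho_w$ either leaves the first $a$ components empty, or creates the component $(1)$ on runner $a-1$ and has degree 1.

In one step a bead advances at most one place within the last $b$ runners, and a space retreats at most one place within the first $a$. Hence, for a term of $X^w\kappa$ and $j\ge a$,
\begin{equation}\label{speed}
\text{a space at $(-1,0)$ needs $w\ge a$;}\qquad\text{a bead at or after $(2,j)$ needs $w>b+j-a$.}
\end{equation}
We have $X\kappa=\ab{a}+v\ab{a-1}$ and
\begin{equation}\label{X2}
\begin{split}
X^2\kappa={}&\ab{a,a+1}+v\ab{(a+1)_{1^2}}+\ab{a_{1^2}}+2v\ab{a-1,a}\\
&+v^2\ab{(a-1)_2}+v\ab{(a-2)_2}+v^2\ab{a-2,a-1}.
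\end{split}
\end{equation}
If $b=1$ the first two terms are replaced by $\ab{a_2}$, and if $a=1$ the last two are replaced by $v^2\ab{0_{1^2}}$. Table \ref{tab:steps} in the appendix records the steps that we need. Comparing its first part with \eqref{X2} gives the following.

\begin{lem}\label{wt3}
Let $i<a\le j$. The partitions $\ab{i_2,j}$ and $\ab{i,j_{1^2}}$ occur in $X^3\kappa$ only if $j-i\le3$. If $j-i=3$, their coefficients lie in $\N v$ and $\N v^2$ respectively. The partition $\ab{i_3}$ occurs only if $m-i\le3$. The partition $\ab{1,l+1,m-1}$ with $2\le l<a-1$ does not occur.
\end{lem}

\begin{lem}\label{wt4}
The coefficient of $v$ in $d_{\sigma\rho_4}(v)$ is zero in the following cases.
\begin{enumerate}
\item $\sigma=\ab{0_2,y_2}$ with $y\ge a$, unless $y=a$ and $m=4$, or $(a,y,m)=(1,2,3)$.
\item $\sigma=\ab{0_3,l}$ or $\ab{1,l_3}$, with $2\le l<a$ and $m\ge5$.
\end{enumerate}
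\end{lem}
\begin{proof}
There is no step from $\rho_3$ to $\sigma$, so a linear term needs a step of degree at most 0. Table \ref{tab:steps} and Lemma \ref{wt3} give (2), and also (1) when $y=a$ and $m\ge5$.

Let $y=a$. If $m=3$, then $\sigma$ and $\rho_4$ both have relative sign $+1$, so $d_{\sigma\rho_4}$ is even. If $m=2$, then \eqref{rock} remains valid in $B(1,1)$, since its terms are unchanged by crossings with $k\ge2$. It does not contain $\sigma$.

Let $y>a$. The partitions in the table have a bead at $(2,y-1)$, so \eqref{speed} gives $b=2$ and $y=a+1$. If $a\ge2$, the partition is $\ab{1,a_2}$, and there is no step to it from a term of \eqref{X2}.
\end{proof}

\subsection{Types II$_3$ and V}
In type V, and for $\ab{0_2,a_3}$ and $\ab{0_2,a_2,l}$ with $l=1$ or $l>a$, all the runners of level 1 can be lowered. This gives a bad pair in the principal block. Since $\la$ occurs in $X^5\kappa$, \eqref{speed} gives $m\le9<2p$. So $m$ is the quantum characteristic of a Hecke algebra in characteristic $p$, and Theorem \ref{known}(2),(3) gives a contradiction.

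There remain $\ab{0_2,l,a_2}$ with $2\le l<a$, and $\ab{0,a_2,l_{1^2}}$. The first has a normal node between two runners of level 0 and none between runners of level 1. For the second it is the other way round. So the Mullineux image of the second must be of the first kind, and we need only treat the first. Here $m\ge5$ by \eqref{big}. By Table \ref{tab:steps} and Lemma \ref{wt4}(2), the coefficient of $\la$ in $XG(\rho_4)$ lies in $v\N[v]$. Lemma \ref{proj} gives a contradiction.

\subsection{Type II$_4$}\label{sec:II4}
The same argument, with Lemma \ref{wt4}(1) and \eqref{big}, leaves only $\la=\ab{0,2_{2^2}}$ in $B(2,2)$. We use the following consequence of the branching rules:
\begin{equation}\label{out}
\parbox{0.85\textwidth}{if $\nu$ crosses outward to $\tilde\nu$ and $[W^\sigma:L^\nu]\ne0$, then $[W^\pi:L^{\tilde\nu}]\neq0$ for some term $\pi$ of $F_i^{(k)}\sigma$.}
\end{equation}
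Return to $\la=\ab{0_5\mid0,0,3,3}$. The four crossings with $k=4$ between the two pairs of runners lead only to partitions $\ab{i_c,j_{1^{5-c}}}$ with $i\le1<j$. Let $c\ge3$. Separating runners 0 and 1 leaves $(\varnothing\mid c)$ unchanged, and takes $(c\mid\varnothing)$ to $(1\mid c-1)$ or $(\varnothing\mid c-1,1)$. None of these occurs on the first two runners in \eqref{rock} for $a=2$. If $c\le2$, the conjugate argument applies to runners 2 and 3. So $[W^\la:L^\mu]=0$, a contradiction.

\subsection{Type II$_2$}
If $\la=\ab{0_3,i,j}$ with $j>a$, there is no step of negative degree to $\la$, and Lemma \ref{proj} applies. If $\la=\ab{0_3,i,a}$, then $\la^\diamond$ has no normal node between two runners of level 0, so it is of the first kind in \eqref{list}. We may therefore assume that
\[\la=\ab{0_3,j_{1^2}},\qquad\text{and we put}\qquad\sigma=\ab{1,j,(m-1)_{1^2}}.\]
Let $c$ be the coefficient of $v$ in $d_{\sigma\rho_4}(v)$. By Table \ref{tab:steps} and Lemma \ref{proj},
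\begin{equation}\label{goal}
\text{the multiplicity of $P(\la)$ in $XP(\rho_4)$ in characteristic $p$ is less than $c$.}
\end{equation}

Slide runner $m-1$ outward until it is separated by a wide gap. The only changes in $\sigma$ are $(1\mid1^2)\mapsto(2\mid1)$ at runner 1 and $(1\mid1)\mapsto(2\mid\varnothing)$ at runner $j$. Then slide runner 0 outward, and delete these two runners. The pair $(\sigma,\rho_4)$ becomes $(\ab{0_2,(j-1)_2},\rho_4)$ in $B(a-1,b-1)$. At both ends the first partition has more parts than $\rho_4$, so it does not dominate $\rho_4$. Since $c>0$, Lemmas \ref{linear} and \ref{wt4}(1) leave only
\[j=a\text{ and }m=6,\qquad\text{or}\qquad(a,j,m)=(2,3,5).\]

\section{The last two cases}\label{sec:last}
We contradict \eqref{goal} in each case.

\subsection{The case $j=a$, $m=6$}
Here $\la$ has no normal nodes between runners of equal level, so $\la^\diamond$ has the same form. We may therefore assume that $a\ge3$. Write $X=\Theta Y$, where
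\[\Theta=F_a\cdots F_2,\qquad Y=F_1(F_{a+1}\cdots F_5)F_0.\]
Slide runner $a$ inward past runners $a-1,\dots,1$. Then $\rho_4$ and $\sigma$ cross, say to $\rho^-$ and $\sigma^-$. By Lemma \ref{linear}, $d_{\sigma^-\rho^-}(v)$ has linear term $cv$. Put $Q=P(\rho^-)$, a summand of $YP(\rho_3)$.

\begin{lem}\label{harmless}
$P(\la)$ has the same multiplicity in $X\Theta Q$ as in $XP(\rho_4)$.
\end{lem}
\begin{proof}
Every summand $P(\pi)$ of $\Theta Q$ other than one copy of $P(\rho_4)$ is a summand of some $F_a\cdots F_{i+1}F_i^{(2)}P'$, with $2\le i\le a$ and $P'$ projective. We show that $P(\la)$ is not a summand of $XP(\pi)$. We use the Serre relation $F_iF_kF_i\cong F_i^{(2)}F_k\oplus F_kF_i^{(2)}$ for $k=i\pm1$.

If $i<a$, this relation shows that $P(\pi)$ is a summand of some $F_iP''$. Using it twice more shows that $XF_i$ is a summand of a sum of words whose last operator is $F_i$ or $F_{i-1}$. But $\epsilon_i(\la)=\epsilon_{i-1}(\la)=0$.

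If $i=a$, every term of $G(\pi)$ has at least two removable nodes on runner $a$, whereas $\sigma$ has only one. So $G(\la)$ can occur in $XG(\pi)$ only if there is a step of degree 0 from $\pi$ to $\la$. This forces $\pi=\ab{1,a_{1^2},5}$. There is no step of negative degree to this partition, and no step from $\rho_3$. So $G(\pi)$ does not occur in $XG(\rho_3)$, a contradiction.
\end{proof}

Let $\nu=\tilde E_2^2\cdots\tilde E_a^2\la$. It is obtained by moving the beads in rows 0 and 1 of runner $a$ to runner 1. Let $y_1$ and $y_{a+1}$ be the polynomial generators attached to the letters $1$ and $a+1$ of the last factor $Y$, and put $z=y_1+y_{a+1}$.

\begin{lem}\label{zrank}
In characteristic $p$, the operator $z$ has rank at least $c$ on $\Hom(YQ,D^\nu)$.
\end{lem}
\begin{proof}
Consider $V=\Hom(Y^2X^3P(\kappa),S^\nu)$. Undoing $Y^2$ takes $\nu$ to $\ab{0_3}$, or to $\ab{i_2,k}$ or $\ab{i,k_{1^2}}$ with $i\in\{0,1\}$ and $k\in\{4,5\}$. By Lemma \ref{wt3}, only $\ab{1_2,4}$ and $\ab{1,4_{1^2}}$ contribute. There are four classes of tableaux.
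\begin{center}
\begin{tabular}{ccccc}
class&shape after $X^3$&$r_1$ in the first $Y$&$(r_0,r_1,r_{a+1})$ in the second $Y$&degree\\ \hline
1&$\ab{1_2,4}$&$0$&$(2,-1,-1)$&$-1$\\
2&$\ab{1_2,4}$&$-1$&$(2,0,-1)$&$1$\\
3&$\ab{1,4_{1^2}}$&$1$&$(2,-1,0)$&$1$\\
4&$\ab{1,4_{1^2}}$&$-1$&$(2,1,0)$&$3$
\end{tabular}
\end{center}
For $u$ in the degree $-1$ part $V_{-1}$, let $n_k$ be the sum of the $n_T(u)$ over class $k$. By (G1), $n_1$ is a unimodular quadratic form on $V_{-1}$.

Apply Lemma \ref{swap} to the last two letters 1, moving the second past the letter 0. Here $g=2-r_1$, with $r_1$ taken in the second $Y$. This gives $n_2=-\frac23n_1$ and $n_4=-\frac13n_3$. By (G2) the four numbers have sum zero, so $n_3=-\frac12n_1$. Therefore
\[\langle zu,u\rangle=-2n_1-n_2-n_3+n_4=-\tfrac23n_1 .\]
So, modulo $(p,h)$, the operator $z$ maps $V_{-1}$ injectively into $D^\nu$.

The module $YQ$ is a graded summand of $Y^2X^3P(\kappa)$, compatibly with $z$. The coefficient of $\nu$ in $Y\sigma^-$ is $v^{-2}$, so $\Hom(YQ,S^\nu)$ has dimension at least $c$ in degree $-1$.
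\end{proof}

The restriction of $D^\la$ contains $D^\nu\boxtimes L(2^2)\boxtimes\dots\boxtimes L(a^2)$. On $L(i^2)$ the two polynomial generators act as $\xi_i$ and $-\xi_i$, where $\xi_i^2=0$. Let $\psi$ be the product of interchanges that rearranges the letters of $Y$ followed by $2,2,\dots,a,a$ into the word of $\Theta Y\Theta$, keeping equal letters in order. On this submodule
\[\psi^*\psi=\pm(\xi_2-y_1)(\xi_a-y_{a+1})\prod_{i=2}^{a-1}(\xi_i+\xi_{i+1}).\]
The coefficient of $\xi_2\cdots\xi_a$ is $\pm z$. By Lemma \ref{zrank}, $\dim\Hom(X\Theta Q,D^\la)\ge c$. With Lemma \ref{harmless}, this contradicts \eqref{goal}.

\subsection{The case $(a,j,m)=(2,3,5)$}
For a permutation $c_1c_2c_3$ of $012$, let $\tau(c_1c_2c_3)=\ab{2_{1^{c_1}},3_{1^{c_2}},4_{1^{c_3}}}$. Let $\sigma(c_1c_2c_3)$ have in addition the component $(1)$ on runner 1. Thus $\sigma=\sigma(012)$. Let $\nu_0$ be the core with levels $(0,0,2,2,-1)$, and let $\nu_1=\ab{1\mid0,0,2,2,-1}$. Working over $\Z_p[h]$, put
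\[Q_k=F_3F_4^{(2)}P(\nu_k)\qquad(k=0,1).\]
The six partitions $\tau(c_1c_2c_3)$ occur once each in $Q_0$, and the six $\sigma(c_1c_2c_3)$ once each in $Q_1$. Those labelled $012$ have degree 0, and their Specht modules are quotients of $Q_0$ and $Q_1$.

No term of $G(\nu_k)$ has a removable node on runner 3 or 4. By the Mackey theorem, every endomorphism of $Q_k$ of degree 2 therefore has the form
\begin{equation}\label{affine}
\phi=t(y+y')+t'w+\phi',\qquad t,t'\in\Z_p.
\end{equation}
Here $y,y'$ belong to the two letters 4, $w$ belongs to the letter 3, and $\phi'\in\End(P(\nu_k))$ has degree 2. At the partition labelled $c_1c_2c_3$, with $h=1$, it acts by the scalar $tc_3-t'c_1+\text{constant}$.

\begin{lem}\label{unit}
The degree $1$ part of $\Hom(XP(\rho_3),S^\sigma)$ has rank one, and a generator $u$ has $\langle u,u\rangle\in\Z_p^\times h$.
\end{lem}
\begin{proof}
The terms of $G(\rho_2)$ with no weight on runners 0 and 1 are $\ab{2,3}+v\ab{3_{1^2}}$. Hence the coefficients in $XG(\rho_2)$ of
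\[\tau(012),\ \tau(021),\ \tau(102),\ \tau(201),\ \tau(210)\qquad\text{are}\qquad v,\ 0,\ 0,\ v,\ 1+v^2.\]
The only other term dominating $\tau(012)$ is $\rho_3$, so $d_{\tau(012)\rho_3}=v$. Lift a generator of $\Hom(P(\rho_3),S^{\tau(012)})$ to a map $g\colon P(\rho_3)\to Q_0$. Then $gg^*$ has degree 2. It acts by a unit $\eta$ at $012$, and by zero at $021$ and $102$. By \eqref{affine} it acts by $\eta(c_3-c_1-1)$. This is $-2\eta$ at $201$ and $-3\eta$ at $210$. In particular these two partitions occur in $G(\rho_3)$, with coefficients $v$ and $v^2$.

The steps to $\sigma$ come from $\tau(201)$, $\tau(210)$ and $\tau(021)$, and have degrees $0$, $1$ and $1$. So $\Hom(XP(\rho_3),S^\sigma)$ has two tableaux $T$ and $T'$, through $201$ and $210$, of degrees 1 and 3. Take $u=v_T$.

Composing $u$ with $g^*$ gives $u'\in\Hom(XQ_0,S^\sigma)$ of degree 2, with $n_T(u')=-2\eta\,n_T(u)$ and $n_{T'}(u')=-3\eta\,n_{T'}(u)$. Now $Q_0\cong F_4F_3F_4P(\nu_0)$, and the three tableaux for $XQ_0$ have degrees $2,4,2$. So up to a scalar, $u'$ is the only vector of degree 2 with no component at $021$. Apply Lemma \ref{swap} to the last two letters 4, moving the first past the letter 0. The factors for $T$ and $T'$ are $2$ and $1$, so $n_{T'}(u')=-\frac12n_T(u')$. Thus $n_{T'}(u)=-\frac13n_T(u)$, and $\langle u,u\rangle=\frac23n_T(u)h$.
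\end{proof}

\begin{lem}\label{zero}
We have $d_{\sigma(210)\rho_4}=0$.
\end{lem}
\begin{proof}
We use \eqref{out}. Sliding runners 4 and 0 outward does not change $\sigma(210)$. Next slide runner 3 outward. At runner 2, the pair $(1^2\mid1)$ becomes $(2,1\mid\varnothing)$ or $(\varnothing\mid1^3)$. In the second case, runner 3 can end with an empty component in only two ways: by $(1\mid1^3)\mapsto(4\mid\varnothing)$ at runner 1, or by $(1\mid1^3)\mapsto(\varnothing\mid1^4)$ followed by $(\varnothing\mid1^4)\mapsto(3,1\mid\varnothing)$ at runner 2. So the components left on runners 1 and 2 are $(1\mid2,1)$, $(4\mid\varnothing)$ or $(\varnothing\mid3,1)$. Formula \eqref{rock} is valid in this block, and contains none of these.
\end{proof}

Since $c>0$, Lemma \ref{unit} shows that $c=1$ and that $u$ factors through the summand $P(\rho_4)$ of $XP(\rho_3)$. Lift $u$ to a map $g\colon XP(\rho_3)\to P(\rho_4)\to Q_1$, and write $\phi=gg^*$ in the form \eqref{affine}. It acts by a unit at $012$ by Lemma \ref{unit}, and by zero at $210$ by Lemma \ref{zero}. The difference is $2(t+t')$, so $t+t'$ is a unit.

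Now reduce modulo $(p,h)$. The signature rule gives $\la=\tilde F_2\tilde F_1\la^\flat$, where $\la^\flat=\tilde F_0\tilde F_3^2\tilde F_4^3\nu_1$. So the restriction of $D^{\la^\flat}$ contains $D^{\nu_1}\boxtimes L(4^3)\boxtimes L(3^2)\boxtimes L(0)$. Let $y,y',y''$ be the polynomial generators on $L(4^3)$, and $w$ the first one on $L(3^2)$. On this submodule $y+y'=-y''$, $(y'')^3=w^2=0$, and $\phi'$ acts as zero.

Let $\psi$ rearrange the word $4,4,4,3,3,0$ into $4,4,3,0,4,3$, keeping equal letters in order. Then
\[\psi^*\phi\,\psi=\pm(y''-w)\,y''\,(-ty''+t'w)=\pm(t+t')(y'')^2w,\]
which is non-zero on the part cut out by $F_4^{(2)}$. So $\phi$ acts non-trivially on $\Hom(F_3F_4F_0Q_1,D^{\la^\flat})$. As $\phi$ factors through $P(\rho_4)$, the module $P(\la^\flat)$ is a summand of $F_3F_4F_0P(\rho_4)$. Applying $F_2F_1$ shows that $P(\la)$ is a summand of $XP(\rho_4)$. This contradicts \eqref{goal}, and completes the proof of Theorem \ref{main}.\qed

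\appendix
\section{Tables}
\begin{table}[ht]
\caption{The partitions of Section \ref{sec:red} with a space before $(-1,0)$.}\label{tab:sing}
\begin{tabular}{cclcc}
Line&Type&$\la$&$l(\la)$&size of the $m$-rim\\ \hline
1&I&$\ab{0_2,j_{2,1}}$, $0<j<m-1$&$2m-j$&$3m-j-1$\\
2&I&$\ab{0_2,j_{1^2},l}$, $0<j,l<m-1$&$2m-j$&$3m-j-1$\\
3&I&$\ab{0_{2^2},j}$, $m\ge3$&$2m$&$3m-1$\\
4&II$_2$&$\ab{0_3,j_{1^2}\mid0^a,1^{m-a}}$, $0<j<a$&$3m-a-j$&$4m-j-1$\\
5&III&$\ab{0_2,u_{2,1}}$&$2m-a$&$3m-1$\\
6&I&$\ab{0_3,j_{1^2}}$, $0<j<m$&$2m-j$&$3m$
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Steps of $X_a$ in $B(a,b)$, with degrees in square brackets. Here $i<a\le j$, $2\le l<a$ and $y>a$. An entry involving $i+1$ requires $i+1<a$, and one involving $j-1$ requires $j>a$. In the last part, the conditions of \eqref{list} apply.}\label{tab:steps}
\small
\begin{tabular}{ll}
To&From\\ \hline
\multicolumn{2}{l}{\emph{Weight 3: all steps}}\\
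$\ab{i_2,j}$&$\ab{i,j-1}\,[1]$;\ \ $\ab{i+1,j-1}\,[0]$;\ \ $\ab{(i+1)_2}\,[0]$ if $j=a$;\\
&$\ab{(j-1)_{1^2}}\,[0]$ and $\ab{j_{1^2}}\,[1]$ if $i=a-1$\\
$\ab{i,j_{1^2}}$&$\ab{i+1,j}\,[0]$;\ \ $\ab{i+1,j-1}\,[1]$;\ \ $\ab{i_2}\,[0]$ and $\ab{(i+1)_2}\,[1]$ if $j=a$;\\
&$\ab{(j-1)_{1^2}}\,[1]$ if $i=a-1$\\
$\ab{i_3}$&$\ab{i,m-1}\,[1]$;\ \ $\ab{i+1,m-1}\,[0]$;\ \ $\ab{(m-1)_{1^2}}\,[0]$ if $i=a-1$\\
$\ab{1,l+1,m-1}$, $l<a-1$&$\ab{1,l+1}\,[0]$ if $b=1$;\ \ $\ab{2,m-1}\,[1]$ if $l=a-2$\\ \hline
\multicolumn{2}{l}{\emph{Weight 4: steps of degree at most $0$}}\\
$\ab{0_2,a_2}$&$\ab{0_3}\,[-1]$;\ \ $\ab{0_2,m-1}\,[0]$;\ \ $\ab{1_3}\,[0]$ if $a\ge2$\\
$\ab{0_2,y_2}$&$\ab{1,(y-1)_2}\,[0]$ if $a\ge2$;\ \ $\ab{(y-1)_{2,1}}\,[0]$ if $a=1$\\
$\ab{0_3,l}$&$\ab{1,l+1,m-1}\,[0]$ if $l<a-1$;\ \ $\ab{1,(m-1)_{1^2}}\,[0]$ if $l=a-1$\\
$\ab{1,l_3}$&as for $\ab{0_3,l}$, and also $\ab{1_3}\,[0]$ if $l=a-1$\\ \hline
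\multicolumn{2}{l}{\emph{Weight 5: steps of negative degree}}\\
$\ab{0,a_{2^2}}$&$\ab{0_2,a_2}\,[-1]$\\
$\ab{0,a,y_{2,1}}$&$\ab{0_2,y_2}\,[-1]$\\
$\ab{0_2,l,a_2}$&$\ab{0_3,l}\,[-1]$;\ \ $\ab{1,l_3}\,[-1]$\\
$\ab{0_3,i,j}$, $j>a$&none\\
$\ab{0_3,j_{1^2}}$&$\ab{1,j,(m-1)_{1^2}}\,[-1]$
\end{tabular}
\end{table}

\clearpage
\end{document}
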